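\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\TSSCPP}{TSSCPP}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cnt}{count}
\DeclareMathOperator{\nw}{NW}

\title[The reach of the pipe dream correspondence]{The reach of the pipe dream correspondence between TSSCPP and alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Striker constructed a weight-preserving injection from reduced totally symmetric self-complementary plane partitions (TSSCPP) with permutation $w$ to reduced alternating sign matrices (ASM) with permutation $w$, and showed that it is onto when $w$ avoids $1432$. We prove that it is onto for an explicit, exponentially larger class of permutations. Our condition is also necessary when $w$ begins with enough fixed points. We then determine the exact exponential size of the largest partial bijection between all TSSCPP and all ASM that preserves the degree of the weight. It covers a proportion $e^{-(c+o(1))n^2}$ of the objects, for an explicit $c>0$. In particular, no weight-preserving extension of the injection reaches a positive proportion of them.
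\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane partition} is a pile of unit cubes pushed into the corner of a box. It is \emph{totally symmetric self-complementary} (a \emph{TSSCPP}) if it is unchanged by permuting the three axes and by taking its complement in the box. Andrews \cite{And} proved that a cube of side $2n$ holds $\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$ TSSCPP. Zeilberger \cite{Zei} and Kuperberg \cite{Kup} proved that the same product counts $n\times n$ \emph{alternating sign matrices} (\emph{ASM}). Attempts to explain this equality have produced bijections for permutation matrices \cite{Str}, for monotone triangles with two nontrivial diagonals \cite{BC,Bet}, and for gapless monotone triangles \cite{ACG}; see \cite{BS} for a recent account.

Our starting point is the work of Huang and Striker \cite{HS}, who encode TSSCPP by \emph{pipe dreams} and ASM by \emph{bumpless pipe dreams}. For each $w\in S_n$ they obtain an injection
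\[
\varphi_w\colon \TSSCPP^{red}(w)\longrightarrow \ASM^{red}(w)
\]
between the objects whose diagrams are reduced with permutation $w$. It preserves a monomial weight, and it is a bijection if $w$ avoids $1432$ \cite[Theorem 1.1]{HS}. They ask whether the pattern condition and the reducedness can be removed \cite[Section 6]{HS}. We take up both hypotheses. Definitions not given here are in Section~\ref{sec:background}.

For a position $q$ of $w$, let $t(q)$ be the number of positions $p$ for which there exist $s<p<q<r$ with $w(s)<w(r)<w(q)<w(p)$. Let
\[
L(q)=\{w(r): r>q,\ w(r)<w(q)\},
\]
and let $b(q)$ be the second largest element of $L(q)$, with $b(q)=0$ if $|L(q)|<2$. The \textbf{run} of $q$ is the longest increasing factor $w(d+1)<\dots<w(q)$ ending at $q$. We call $w$ \textbf{tame} if every $q$ with $t(q)>0$ satisfies
\begin{equation}\label{eq:tame}
\#\{i: d<i\le q,\ w(i)>b(q)\}\ >\ t(q)+\#\{i\le d: w(i)<b(q)\}.
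\end{equation}
When $|L(q)|=1$, this just says $w(q-t(q))<\dots<w(q)$. A permutation avoids $1432$ exactly when all $t(q)$ vanish, so such permutations are tame. So are $15243$, $25143$ and $263514$, which contain $1432$.

Our first main theorem follows. For $u\in S_k$ and $v\in S_l$, the skew sum $u\ominus v$ is the permutation $(u(1)+l,\dots,u(k)+l,v(1),\dots,v(l))$.

\begin{theorem}\label{thm:tame}
Let $w\in S_n$ have $\ell(w)$ inversions.
\begin{enumerate}
\item[(a)] If $w$ is tame, then $\varphi_w$ is a weight-preserving bijection.
\item[(b)] If $w$ fixes $1,\dots,\ell(w)$, then $\varphi_w$ is a bijection if and only if $w$ is tame.
\item[(c)] For each $k$ there is an explicit $v\in S_{k^2+k}$ such that $\varphi_{u\ominus v}$ is a bijection for every $u\in S_k$.
\end{enumerate}
\end{theorem}

There are exponentially more tame permutations than $1432$-avoiding ones (Proposition~\ref{prop:count}). Part (c) shows that no pattern, by its presence alone, prevents $\varphi_w$ from being onto.

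We turn to reducedness. Huang and Striker observed that for $n=4$ the weight cannot be preserved on all objects. This leaves open whether it can be preserved on most of them, and their map does match more than half for every $n\le7$. Our second main theorem rules this out, even if one asks to preserve only the degree of the weight. For that weaker requirement it gives the optimal exponent.

Let $M_n$ be the largest number of pairs in a degree-preserving bijection between a set of TSSCPP and a set of ASM of order $n$, reduced or not. Put
\[
\delta_A=\frac13-\frac{\sqrt3}{4\pi}=0.1955\ldots,\qquad
\delta_T=\frac{\sqrt3}{\pi}-\frac13=0.2179\ldots.
\]

\begin{theorem}\label{thm:size}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $\varepsilon>0$. Apart from a proportion that is exponentially small in $n^2$, the ASM of order $n$ have degree within $\varepsilon n^2$ of $\delta_An^2$, and the TSSCPP have degree within $\varepsilon n^2$ of $\delta_Tn^2$.
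\item[(b)] With $c>0$ the constant of Definition~\ref{def:c},
\[
M_n=|\ASM(n)|\,e^{-(c+o(1))n^2}.
\]
Some bijection with $M_n$ pairs extends all the maps $\varphi_w$. Every weight-preserving partial bijection has at most $M_n$ pairs.
\end{enumerate}
\end{theorem}

The constant is given by two equations in elementary functions. Numerically, $c\approx4.6\times10^{-4}$.

Section~\ref{sec:background} collects the objects and the results we quote. Section~\ref{sec:sorting} interprets the TSSCPP condition in terms of sorting. Section~\ref{sec:tame} proves Theorem~\ref{thm:tame}, and Section~\ref{sec:size} proves Theorem~\ref{thm:size}. Section~\ref{sec:remarks} says what remains open.

\section{Background}\label{sec:background}

Subsections~\ref{sec:asm}--\ref{sec:phi} recall the setting of \cite{HS}. Subsection~\ref{sec:enum} states two enumerative theorems that are needed only in Section~\ref{sec:size}.

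\subsection{Alternating sign matrices and bumpless pipe dreams}\label{sec:asm}

\begin{definition}
An \textbf{alternating sign matrix} of order $n$ is an $n\times n$ matrix in which the nonzero entries of each row and of each column read $1,-1,1,\dots,-1,1$. We write $\ASM(n)$ for the set of these. Let $\nw(A)$ be the set of $(i,j)$ with
\[
A_{ij}=\sum_{i'\le i}A_{i'j}=\sum_{j'\le j}A_{ij'}=0.
\]
The \textbf{weight} of $A$ is $\wt(A)=\prod_{(i,j)\in\nw(A)}x_i$, and its \textbf{degree} is $\deg A=|\nw(A)|$. The number of entries equal to $-1$ is denoted $m(A)$.
\end{definition}

Draw $n$ pipes running north and east from the south side of $A$ to its east side, turning exactly at the nonzero entries. This is the \textbf{bumpless pipe dream} of $A$ \cite{LLS,Wei}, and its empty cells form $\nw(A)$. It is \textbf{reduced} if any two pipes cross at most once. We write $\ASM^{red}(w)$ for the set of $A$ whose diagram is reduced and joins row $i$ to column $w(i)$ for all $i$.

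\subsection{Pipe dreams and TSSCPP}\label{sec:pd}

\begin{definition}
A \textbf{pipe dream} \cite{BB} of order $n$ is a set $D$ of pairs $(r,j)$ of positive integers with $r+j\le n$, called \textbf{crosses}. Its \textbf{weight} is $\prod_{(r,j)\in D}x_r$, and its \textbf{degree} is $|D|$. The cross $(r,j)$ carries the \textbf{letter} $r+j-1$. Reading rows $n-1,\dots,1$ in this order, each from left to right, gives the \textbf{word} $a_1\cdots a_\ell$ of $D$. We write $D\in\PD^{red}(w)$ if $s_{a_\ell}\cdots s_{a_1}$ is a reduced expression for $w$, where $s_a=(a\ \,a+1)$.
\end{definition}

Let $\cnt(a)$ be the number of occurrences of the letter $a$ in a given prefix of the word. The pipe dream is \textbf{pseudo-Yamanouchi} if every prefix satisfies
\begin{equation}\label{eq:g}
g(a):=1+\cnt(a-1)-\cnt(a)\ge0\qquad(2\le a\le n-1).
\end{equation}
Letters increase along a row, so it is enough to test the prefixes made of complete rows.

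\begin{theorem}[{\cite[Section 3]{HS}}]
There is an explicit weight-preserving bijection from the set $\TSSCPP(n)$ of TSSCPP in a cube of side $2n$ to the pseudo-Yamanouchi pipe dreams of order $n$.
\end{theorem}

We identify these two sets, and the reader may take the weight of a TSSCPP to be that of its pipe dream. Then $\TSSCPP^{red}(w)=\TSSCPP(n)\cap\PD^{red}(w)$.

\subsection{The Huang--Striker map}\label{sec:phi}

Gao and Huang \cite{GH} gave an explicit weight-preserving bijection between $\PD^{red}(w)$ and the reduced bumpless pipe dreams of $w$, that is, $\ASM^{red}(w)$. The map $\varphi_w$ is its restriction to $\TSSCPP^{red}(w)$. This gives the following test.

\begin{lemma}\label{lem:onto}
The map $\varphi_w$ is a bijection if and only if every $D\in\PD^{red}(w)$ is pseudo-Yamanouchi.
\end{lemma}

\subsection{Weighted enumerations of ASM}\label{sec:enum}

Write $A'$ for the left-right reflection of $A$. The partition function of the six-vertex model with domain wall boundary conditions is
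\[
Z_n(\mathsf a,\mathsf b,\mathsf c)=\sum_{A\in\ASM(n)}\mathsf a^{2\deg A}\,\mathsf b^{2\deg A'}\,\mathsf c^{\,n+2m(A)},
\]
and the three exponents add up to $n^2$; see \cite{BDZ}. Bleher and Fokin proved the following formula for its growth, which had been predicted by Korepin and Zinn-Justin.

\begin{theorem}[{\cite[Theorem 1.2]{BF}}]\label{thm:BF}
Let $|\eta|<\gamma<\pi/2$, and put $\mathsf a=\sin(\gamma-\eta)$, $\mathsf b=\sin(\gamma+\eta)$ and $\mathsf c=\sin2\gamma$. Then
\[
\lim_{n\to\infty}\frac1{n^2}\log Z_n(\mathsf a,\mathsf b,\mathsf c)=\log\frac{\pi\,\mathsf a\mathsf b}{2\gamma\cos\frac{\pi\eta}{2\gamma}}.
\]
\end{theorem}

Mills, Robbins and Rumsey \cite{MRR} factored the generating function of descending plane partitions by their number of special parts. Behrend, Di Francesco and Zinn-Justin \cite{BDZ} proved that this statistic is distributed like $m(A)$. To state the combined result, let $P_h(i,p)$ be the coefficient of $z^p$ in $z^i(1+z)^ih(z)$, for a polynomial $h$, and put
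\[
\Delta_n(h,h';y)=\det\Big(\sum_{p\ge0}P_h(i,p)\,P_{h'}(j,p)\,y^{2j-p}\Big)_{0\le i,j<n}.
\]

\begin{theorem}[\cite{MRR,BDZ}]\label{thm:MRR}
For all $n\ge1$,
\[
\sum_{A\in\ASM(2n+1)}y^{m(A)}=y^n\,\Delta_n(1+z,\,1;\,y)\ \Delta_n\big((1+z)(1+2z),\,1+2z;\,y\big).
\]
\end{theorem}

For $n=1$ and $n=2$ this gives $6+y$ and $(2+y)(60+70y+12y^2+y^3)$.

\section{Reading the pseudo-Yamanouchi condition from a sorting procedure}\label{sec:sorting}

This section proves three lemmas about the standard way in which a reduced word sorts a permutation.

Fix $D\in\PD^{red}(w)$ with word $a_1\cdots a_\ell$. Start from the list $w(1),\dots,w(n)$, and at step $k$ swap the entries in positions $a_k$ and $a_k+1$. Since the word is reduced, each step removes an inversion, and the list ends up increasing. We say that the larger entry \textbf{passes} the smaller one, by a \textbf{move from} position $a_k$. The entry $w(q)$ passes exactly the elements of $L(q)$, and two entries in increasing order keep their order.

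The steps coming from row $r$ form \textbf{round} $r$, so the rounds occur in the order $n-1,\dots,1$. Round $r$ affects only positions $\ge r$. Its letters increase, so an entry that has been passed does not move again in that round.

\begin{lemma}\label{lem:slack}
Suppose the entry $y$ is in a position $\ge r$ at the end of round $r$. Then the number of larger entries to its left in positions $\ge r$ is at most $\#\{i<r:w(i)<y\}$.
\end{lemma}

\begin{proof}
Every larger entry to the left of $y$ has still to pass it. At most one does so in each of the remaining $r-1$ rounds. The first $r-1$ positions still hold $w(1),\dots,w(r-1)$, and they account for $r-1-\#\{i<r:w(i)<y\}$ of these entries.
\end{proof}

\begin{definition}
A move of an entry to the right is \textbf{early} if that entry has not yet been passed, and \textbf{late} otherwise. At any given time, the \textbf{station} of $w(i)$ is $i$ plus the number of early moves it has made.
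\end{definition}

\begin{lemma}\label{lem:station}
Suppose that, at all times and for all $a$, the number of late moves made from $a$ is at most the number of entries with station $a$. Then $D$ is pseudo-Yamanouchi.
\end{lemma}

\begin{proof}
If $w(i)$ has station $e$, then its early moves were made from $i,i+1,\dots,e-1$. With brackets denoting indicators,
\[
[i=a]+[i\le a-1<e]-[i\le a<e]=[e=a].
\]
Summing over $i$ and adding the contribution of the late moves gives
\[
g(a)=\#\{\text{entries with station }a\}+\#\{\text{late moves from }a-1\}-\#\{\text{late moves from }a\}.
\]
The hypothesis makes this nonnegative.
\end{proof}

\begin{lemma}\label{lem:late}
Suppose $w(p)$ passes $w(q)$, and afterwards $w(q)$ passes $w(r)$. Then there is $s<p$ with $w(s)<w(r)$, so the positions $s<p<q<r$ carry the pattern $1432$.
\end{lemma}

\begin{proof}
Let the first event occur in round $\rho$. Then $\rho\le p$, because $w(p)$ does not move before round $p$. The entry $w(q)$ does not move again in round $\rho$. At the end of that round it is therefore still left of $w(r)$, and both are in positions $\ge\rho$. Lemma~\ref{lem:slack} now gives $s<\rho$ with $w(s)<w(r)$.
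\end{proof}

If $w$ avoids $1432$, there are thus no late moves. This recovers the bijection of \cite{HS}, which was deduced there from a connectivity theorem of Gao \cite{Gao}. To go further we must find a station for each late move.

\begin{example}
The pipe dream $\{(2,1),(2,2),(2,3),(1,3)\}$ has word $2343$ and sorts as follows:
\[
15243\to12543\to12453\to12435\to12345.
\]
Only the last move is late. It is made from position $3$, which is the station of the entry $2$, so this pipe dream is a TSSCPP. By contrast, the word $232$ for $1432$ ends with a late move from position $2$, which is not a station, and $g(2)=-1$.
\end{example}

\section{A bijection between TSSCPP and ASM in the reduced, tame case}\label{sec:tame}

In this section we describe the late moves of a tame permutation and prove Theorem~\ref{thm:tame}. We then compare the number of tame permutations with the number of $1432$-avoiding ones.

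\begin{lemma}\label{lem:partner}
Let $w$ be tame and $D\in\PD^{red}(w)$, and suppose $w(q)$ makes a late move. Then this is its only late move, and in it $w(q)$ passes $\max L(q)$. Let $h$ be the number of entries that have passed $w(q)$ before this move. Then:
\begin{enumerate}
\item[(i)] the move is made from $a=q+|L(q)|-1-h$;
\item[(ii)] the entry $w(q-h)$ belongs to the run of $q$, and it has station $a$ at the time of the move and ever after.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t(q)$ and $R=\max L(q)$. Lemma~\ref{lem:late} gives $1\le h\le t$, so \eqref{eq:tame} holds at $q$. Let $w(d+1),\dots,w(q)$ be the run of $q$, and put $\sigma=\#\{i\le d:w(i)<b(q)\}$. The run has at least $t+\sigma+1$ entries greater than $b(q)$. In particular it contains $w(q-t),\dots,w(q)$.

Let $y\in L(q)\setminus\{R\}$, so that $y\le b(q)$. By Lemma~\ref{lem:slack}, at the end of round $d+1$ at most $\sigma$ entries of the run are larger than $y$ and to its left. The entries of the run keep their order, so its last $t+1$ entries have all passed $y$ by then. These moves are early. Indeed, an entry of the run can be passed only by one of $w(1),\dots,w(d)$, and these have not yet moved.

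Thus $w(q)$ passes all of $L(q)\setminus\{R\}$ by early moves, and its late move must be past $R$. Before that move it has gone right $|L(q)|-1$ times and left $h$ times. This proves (i).

Now let $X=w(q-h)$. Since the run increases, $L(q-h)\subseteq L(q)$. We have seen that $X$ passes $L(q)\setminus\{R\}$ by early moves, all made before $w(q)$ is first passed. These bring its station to $a$.

The only other entry that $X$ might pass is $R$. As $X$ stays left of $w(q)$, this can happen only after the late move of $w(q)$. By then some entry starting to the left of the run has passed $w(q)$, and hence has passed $X$. So such a move is late, and the station of $X$ remains $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We use the test of Lemma~\ref{lem:onto} throughout.

(a) Let $w$ be tame and $D\in\PD^{red}(w)$. Assign to each late move the entry $w(q-h)$ given by Lemma~\ref{lem:partner}. By Lemma~\ref{lem:station}, it suffices to show that different late moves from the same position $a$ are assigned different entries.

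Suppose instead that two such moves are assigned the same entry. They are made by different entries $w(q)$ and $w(q')$, say with $q<q'$, and $q-h=q'-h'$. Part (i) of the lemma gives $|L(q)|=|L(q')|$. By part (ii), the run of $q'$ contains position $q-h$, and so it contains position $q$. Hence $L(q)\subseteq L(q')$, and the two sets are equal. Both late moves therefore pass the same entry $R$.

Since $w(q)$ stays left of $w(q')$, the entry $w(q')$ passes $R$ first. Just before it does, $w(q')$ is in position $a$, so $w(q)$ is in a position less than $a$. Moreover, $w(q)$ has already been passed by each of the $h'\ge1$ entries that passed $w(q')$. Its next move to the right is therefore its unique late move, and this is made from a position less than $a$. This is a contradiction.

(b) Let $w$ fix $1,\dots,\ell$, where $\ell=\ell(w)$, and suppose that $w$ is not tame. Any sequence of swaps at descents can be continued until it sorts $w$. This gives a word $a_1\cdots a_\ell$ whose letters all exceed $\ell$. Placing $a_k$ in row $\ell+1-k$ makes it the word of an element of $\PD^{red}(w)$. It is therefore enough to find a sequence of swaps at descents that violates \eqref{eq:g}.

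Choose $q$ with $t(q)>0$ at which \eqref{eq:tame} fails. Begin by sorting the entries to the right of position $q$. This uses only letters greater than $q$, and it puts the elements of $L(q)$ immediately after $w(q)$.

\emph{Case 1: $|L(q)|\ge2$.} Swap at $q$. Next take the nearest entry to the left of $w(q)$ that exceeds it, and move it right to position $q+2$. Now $w(q)$ is back in position $q$, followed by an element of $L(q)$. Swap at $q$ again. At this point $\cnt(q)=3$ and $\cnt(q-1)=1$, so $g(q)=-1$.

\emph{Case 2: $L(q)=\{R\}$.} Let the run of $q$ start at position $d+1$, so that $w(d)>w(d+1)$. The failure of \eqref{eq:tame} says that $h:=q-d\le t(q)$. If $w(d)<w(q)$, first swap at $d$. In either event, take the $h$ nearest entries to the left of $w(q)$ that exceed it. Move them right one at a time, nearest first, each until it has just passed $w(q)$ and $R$. The $j$th of them finishes with the letter $q-j+1>d$.

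So far there has been one swap at $d$ made by $w(d)$, which did not use the letter $d-1$. Every other entry that we moved past $w(q)$ started to the left of position $d$, and used each of the letters $d-1$ and $d$ once. Hence $g(d)=0$. But $w(q)$ is now in position $q-h=d$, followed by $R$, and swapping them gives $g(d)=-1$.

(c) Put $l=k^2+k$. Let $e_1\ge\dots\ge e_{k^2}$ list each of the numbers $l-k+1,\dots,l$ exactly $k$ times. Let $\lambda$ be the partition with parts $\lambda_j=e_j-j\le l-j$, and let $v\in S_l$ have Lehmer code $\lambda$. Then $v$ is dominant, so its only reduced pipe dream is the Young diagram of $\lambda$ \cite{BB}.

Let $w=u\ominus v$ and $D\in\PD^{red}(w)$. For $r\le k+1$, the entries $w(1),\dots,w(r-1)$ all exceed $l$. By Lemma~\ref{lem:slack}, the entries $1,\dots,l$ therefore occupy positions $r,\dots,r+l-1$, in order, at the end of round $r$.

Taking $r=k+1$ shows that the rows below row $k$ sort $v$, so they form the diagram of $\lambda$. All their moves are early, and they give $w(k+j)$ the station $k+e_j$ for $j\le k^2$. From then on, each of $l+1,\dots,l+k$ is the station of at least $k$ entries.

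Each round $r\le k$ begins with $l$ early moves, in which $w(r)$ passes $1,\dots,l$. So all late moves occur in these $k$ rounds and are made from positions greater than $l$. There is at most one move from each position in each round, and Lemma~\ref{lem:station} applies.
\end{proof}

The number of $1432$-avoiding permutations in $S_n$ is $9^{n+o(n)}$ \cite{Reg,BW}.

\begin{proposition}\label{prop:count}
There is $C>9$ such that $S_n$ contains at least $C^n$ tame permutations for all large $n$.
\end{proposition}

\begin{proof}
Take a $1432$-avoiding permutation and inflate some of its left-to-right minima to copies of $15243$. That is, replace each of them by a block with this pattern, consecutive in both position and value.

Consider an occurrence of $1432$ in the result. If one of its last three entries lies in a block, then so does its first entry, because nothing smaller precedes the block. This forces all four entries into the block. If none of its last three entries lies in a block, the original permutation would contain $1432$. So $t(q)>0$ only at the entry $4$ of a block. There $t(q)=1$, both entries of the run exceed $b(q)$, and no earlier entry is less than $b(q)$. Hence the result is tame. The blocks can be recovered from it, so the construction is injective.

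Next we show that most avoiders have many left-to-right minima. Once the positions and values of these minima are fixed, the other entries form a transversal of a Ferrers board. The permutation avoids $1432$ exactly when this transversal avoids $321$, and it avoids $1234$ exactly when the transversal avoids $123$. The two kinds of transversals are equinumerous \cite{BW}. In a $1234$-avoiding permutation the other entries form a $123$-avoiding permutation, so there are at most $4^N$ transversals when the size is $N$. Thus at most
\[
4^N\sum_{i\le N/10}\binom Ni^2\le 8^N
\]
of the $1432$-avoiders in $S_N$ have at most $N/10$ left-to-right minima.

Finally, take $j=\lfloor\varepsilon n\rfloor$ and $N=n-4j$, and inflate $j$ minima. For small $\varepsilon>0$ we obtain at least
\[
9^{N+o(n)}\binom{\lfloor N/10\rfloor}{j}\ \ge\ 9^{n+o(n)}\big(20\cdot9^4\,\varepsilon\big)^{-j}
\]
tame permutations in $S_n$. Choose $\varepsilon$ with $20\cdot9^4\,\varepsilon<1$.
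\end{proof}

\section{The largest degree-preserving partial bijection}\label{sec:size}

In this section we drop reducedness and prove Theorem~\ref{thm:size}. We do so by finding the growth rates of
\[
\mathcal A_n(x)=\sum_{A\in\ASM(n)}x^{\deg A}\qquad\text{and}\qquad
\mathcal T_n(x)=\sum_{T\in\TSSCPP(n)}x^{\deg T}.
\]

The main step compares the degree of a TSSCPP with a different ASM statistic, the number of $-1$ entries. It uses the lattice paths of Doran \cite{Dor}. The polynomial $\mathcal T_n$, and the relation of such weighted path counts to the determinants of \cite{MRR}, appear in the work of Di Francesco \cite{DF1,DF2}.

\begin{proposition}\label{prop:compare}
For each fixed $x>0$,
\[
\sum_{A\in\ASM(2n+1)}x^{2m(A)}=e^{O(n)}\,\mathcal T_n(x)^4.
\]
\end{proposition}

\begin{proof}
Encode a pipe dream by $n$ paths, numbered $0,\dots,n-1$. Path $i$ starts at position $i$ and height $i$, and descends to height $0$. In going from height $r$ to height $r-1$, it keeps its position if row $r$ has a cross with letter $i$, and otherwise advances by one.

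Let $k_i(r)$ be the number of crosses with letter $i$ in rows $\ge r$. At height $r-1$, path $i$ is in position $2i-r+1-k_i(r)$. So the paths are disjoint exactly when $k_{i+1}(r)\le k_i(r)+1$ for all $i$ and $r$, which is the pseudo-Yamanouchi condition. If the endpoints are $\mathbf p=(p_0<\dots<p_{n-1})$, the degree is $d(\mathbf p)=\sum_i(2i-p_i)$.

Let $h$ be one of the polynomials $1$, $1+z$, $1+2z$ and $(1+z)(1+2z)$. Put
\[
N_h(\mathbf p)=\det\big(P_h(i,p_j)\big)_{0\le i,j<n},\qquad
W_h=\sum_{\mathbf p}N_h(\mathbf p)\,x^{d(\mathbf p)}.
\]
By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, $N_h(\mathbf p)$ counts the disjoint families ending at $\mathbf p$ in which each path takes one further step for each linear factor of $h$. An advance in the step belonging to $1+2z$ has weight $2$. No signs arise, because disjoint paths keep their order. In particular $W_1=\mathcal T_n(x)$.

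In a further step all paths may keep their positions, so $N_h(\mathbf p)\ge N_1(\mathbf p)\ge0$. Ignoring disjointness during the further steps gives $W_h\le(1+2/x)^{2n}\,\mathcal T_n(x)$.

For any two of our four polynomials, the Cauchy--Binet formula gives
\[
\Delta_n(h,h';x^2)=\sum_{\mathbf p}N_h(\mathbf p)\,N_{h'}(\mathbf p)\,x^{2d(\mathbf p)}.
\]
This is at most $W_hW_{h'}$, and it is at least $\sum_{\mathbf p}\big(N_1(\mathbf p)x^{d(\mathbf p)}\big)^2$. The last sum has at most $4^n$ nonzero terms, since $N_1(\mathbf p)\ne0$ forces $p_{n-1}\le2n-2$. By the Cauchy--Schwarz inequality,
\[
4^{-n}\,\mathcal T_n(x)^2\ \le\ \Delta_n(h,h';x^2)\ \le\ (1+2/x)^{4n}\,\mathcal T_n(x)^2.
\]
Now apply Theorem~\ref{thm:MRR} with $y=x^2$.
\end{proof}

\begin{corollary}\label{cor:free}
The limits $F_T(\theta)=\lim n^{-2}\log\mathcal T_n(e^\theta)$ and $F_A(\theta)=\lim n^{-2}\log\mathcal A_n(e^\theta)$ exist for $\theta<\log2$ and $\theta<\log4$, respectively. For $0<\gamma,\psi<\pi/2$ they are given by
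\[
F_T\big(\log(2\cos\gamma)\big)=\log\frac{\pi\sin\gamma}{2\gamma},\qquad
F_A\big(\log(4\cos^2\psi)\big)=\log\frac{\pi\sin2\psi}{(\pi-\psi)\sin\frac{\pi\psi}{\pi-\psi}}.
\]
\end{corollary}

\begin{proof}
Take $\eta=0$ in Theorem~\ref{thm:BF}. With $x=2\cos\gamma$ we have
\[
Z_n=(\sin\gamma)^{n^2}x^n\sum_{A\in\ASM(n)}x^{2m(A)}.
\]
The first formula follows from Proposition~\ref{prop:compare}, since $(2n+1)^2\sim4n^2$.

For the second, take $\gamma=(\pi-\psi)/2$ and $\eta=(3\psi-\pi)/2$. Then $\mathsf a=\sin2\psi$ and $\mathsf b=\mathsf c=\sin\psi$, so $Z_n=(\sin\psi)^{n^2}\mathcal A_n(4\cos^2\psi)$. Also $\cos\frac{\pi\eta}{2\gamma}=\sin\frac{\pi\psi}{\pi-\psi}$.
\end{proof}

Differentiating with respect to $\theta$, in the same parameters, gives
\begin{align*}
F_T'&=\frac{\cot\gamma}{\gamma}-\cot^2\gamma,\\
F_A'&=\frac{\cot\psi}{2}\left(\frac{\pi^2}{(\pi-\psi)^2}\cot\frac{\pi\psi}{\pi-\psi}-\frac1{\pi-\psi}-2\cot2\psi\right).
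\end{align*}
The value $\theta=0$ corresponds to $\gamma=\psi=\pi/3$. Hence
\begin{equation}\label{eq:zero}
F_A(0)=F_T(0)=\kappa:=\log\frac{3\sqrt3}{4},\qquad F_A'(0)=\delta_A,\qquad F_T'(0)=\delta_T.
\end{equation}

Both functions are real-analytic, and they are convex because they are limits of convex functions. As $\theta\to-\infty$ we have $F_T(\theta)\to0$, and so $F_T'(\theta)\to0$. Taking $\psi=\pi/4$ shows that the mean slope of $F_A$ on $[0,\log2]$ is $\log_2(32/27)>0.24>\delta_T$. So neither function is affine, both derivatives are strictly increasing, and both derivatives take every value in $[\delta_A,\delta_T]$.

For $\delta$ in this interval, define $\theta_A(\delta)\ge0\ge\theta_T(\delta)$ by $F_A'(\theta_A)=F_T'(\theta_T)=\delta$, and put
\[
H_A(\delta)=F_A(\theta_A)-\delta\,\theta_A,\qquad H_T(\delta)=F_T(\theta_T)-\delta\,\theta_T.
\]
These Legendre transforms have derivatives $-\theta_A$ and $-\theta_T$. So $H_A$ decreases strictly from $\kappa$, while $H_T$ increases strictly to $\kappa$.

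\begin{definition}\label{def:c}
Let $\delta_*\in(\delta_A,\delta_T)$ be the unique point with $H_A(\delta_*)=H_T(\delta_*)$, and set
\[
c=\kappa-H_A(\delta_*)>0.
\]
\end{definition}

We also need the usual tilting estimate from the theory of large deviations.

\begin{lemma}\label{lem:tilt}
Let $(\mathcal P_n,F)$ be $(\mathcal A_n,F_A)$ or $(\mathcal T_n,F_T)$. Let $\theta$ lie in the domain of $F$, let $\delta=F'(\theta)$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] The objects whose degree differs from $\delta n^2$ by more than $\varepsilon n^2$ contribute a proportion of $\mathcal P_n(e^\theta)$ that is exponentially small in $n^2$.
\item[(ii)] For some $d$ with $|d-\delta n^2|\le\varepsilon n^2$, the number of objects of degree $d$ is at least
\[
\exp\big((F(\theta)-\delta\theta-\varepsilon|\theta|-o(1))n^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\xi>0$, the proportion contributed by degrees above $(\delta+\varepsilon)n^2$ is at most
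\[
e^{-\xi(\delta+\varepsilon)n^2}\,\frac{\mathcal P_n(e^{\theta+\xi})}{\mathcal P_n(e^\theta)}
=\exp\Big(\big(F(\theta+\xi)-F(\theta)-\xi(\delta+\varepsilon)+o(1)\big)n^2\Big).
\]
The constant in the exponent is negative once $\xi$ is small enough. Degrees below $(\delta-\varepsilon)n^2$ are treated in the same way with $-\xi$. This proves (i). For large $n$ the remaining degrees, of which there are at most $n^2$, contribute at least half of $\mathcal P_n(e^\theta)$. The largest of their contributions gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Part (a) is Lemma~\ref{lem:tilt}(i) at $\theta=0$, combined with \eqref{eq:zero}.

For (b), let $A_{n,d}$ and $T_{n,d}$ count the ASM and the TSSCPP of order $n$ and degree $d$. Then
\[
M_n=\sum_d\min(A_{n,d},T_{n,d}).
\]
Any degree-preserving partial bijection can be enlarged, one degree at a time, to one with $M_n$ pairs. This applies to every weight-preserving partial bijection, and in particular to the union of the $\varphi_w$. Since $|\ASM(n)|=e^{(\kappa+o(1))n^2}$, it remains to show that $n^{-2}\log M_n\to\kappa-c$.

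For the upper bound, put $\theta_1=\theta_A(\delta_*)>0$ and $\theta_2=\theta_T(\delta_*)<0$. Then
\[
M_n\le\sum_{d\ge\delta_*n^2}A_{n,d}+\sum_{d<\delta_*n^2}T_{n,d}
\le e^{-\theta_1\delta_*n^2}\mathcal A_n(e^{\theta_1})+e^{-\theta_2\delta_*n^2}\mathcal T_n(e^{\theta_2}).
\]
By Definition~\ref{def:c}, both terms on the right equal $e^{(\kappa-c+o(1))n^2}$.

For the lower bound, fix a small $\varepsilon>0$. Apply Lemma~\ref{lem:tilt}(ii) to ASM with $\delta=\delta_*$, and to TSSCPP with $\delta=\delta_*+2\varepsilon$. Since $H_T$ is increasing, we obtain degrees $d_1\le d_2\le d_1+4\varepsilon n^2$ such that
\[
A_{n,d_1},\ T_{n,d_2}\ \ge\ \exp\big((\kappa-c-O(\varepsilon)-o(1))n^2\big).
\]
Given a TSSCPP of degree $d_2$, delete its last $d_2-d_1$ crosses in reading order. Condition \eqref{eq:g} concerns prefixes, so the result is a TSSCPP of degree $d_1$. Each result arises at most $\binom{n^2}{d_2-d_1}$ times, and this number is at most $(e/4\varepsilon)^{4\varepsilon n^2}$. Therefore
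\[
M_n\ge\min(A_{n,d_1},T_{n,d_1})\ge\exp\Big(\big(\kappa-c-O(\varepsilon\log\tfrac1\varepsilon)-o(1)\big)n^2\Big).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Because $c$ is so small, the decay in Theorem~\ref{thm:size} is hard to detect from small cases. Table~\ref{tab} shows the two degree distributions for $n=5$. Here $M_5=420$ out of $429$, while the maps $\varphi_w$ match $362$ pairs \cite{HS}.

\begin{table}[htbp]
\begin{tabular}{|l|ccccccccccc|}
\hline
Degree & 0&1&2&3&4&5&6&7&8&9&10\\
\hline
ASM & 1&10&35&77&99&92&67&31&12&4&1\\
TSSCPP & 1&10&35&70&98&91&69&35&15&4&1\\
\hline
\end{tabular}
\medskip
\caption{ASM and TSSCPP of order $5$, counted by degree.}
\label{tab}
\end{table}

\begin{remark}
The obstruction does not come from a choice of conventions. Counting the empty cells of the pipe dream instead of its crosses replaces $\delta_T$ by $\frac12-\delta_T$. Using the other standard inversion number of an ASM, namely $\deg A+m(A)=\binom n2-\deg A'$, replaces $\delta_A$ by $\frac12-\delta_A$. These four numbers are distinct. By Proposition~\ref{prop:compare} and the proof of Corollary~\ref{cor:free}, an ASM statistic that does share the function $F_T$ with the TSSCPP degree is the number $n+2m(A)$ of nonzero entries.
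\end{remark}

Our results leave two problems open. First, we have not characterized all $w$ for which $\varphi_w$ is onto. Tameness is not necessary in general, as Theorem~\ref{thm:tame}(c) shows with $u=1432$, and the same part shows that classical pattern avoidance cannot give the answer.

Second, the exponent in Theorem~\ref{thm:size}(b) is exact for the degree, but for the full weight it gives only an upper bound on the number of pairs. The bijections attaining $M_n$ are also obtained by counting, not by a combinatorial rule. We do not know the exponential growth rate of the largest weight-preserving partial bijection.

\end{document}
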